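\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bb}{\langle\beta\rangle}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Conformal string operators beyond the leading order\\[1mm]
and uniqueness of skewed parton distributions}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{3cm}
\centerline{\bf Abstract}
\begin{center}
\begin{minipage}{15cm}
We solve the coordinate-space evolution equation for nonsinglet skewed parton
distributions at any loop order, with running coupling. The solution is a single
series over multiplicatively renormalizable operators. We prove that it converges
factorially, uniformly in the skewness and in the scale. We then show that it
gives the complete asymptotic expansion of the Compton amplitude, and that the
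real part of the amplitude at one value of the skewness, on any interval of
$Q^2$, determines the distribution. These two statements are proved for
nonsinglet evolution through NLO, and for every higher-order kernel which is a
cusp term plus a bounded operator. Uniqueness is also proved for the coupled
quark and gluon distributions with LO evolution.
\end{minipage}
\end{center}
\end{titlepage}

Skewed, or generalized, parton distributions (SPD) \cite{GPD} carry the
non-perturbative content of hard exclusive processes. Their nonsinglet evolution
kernel is now known to three loops \cite{BB,BM,three}, but much less is known
about the solutions of the evolution equation. These matter for more than
precision. A Compton amplitude integrates over the parton momentum fraction, and
at fixed skewness only its scale dependence can give this information back.

A nonsinglet SPD is a matrix element of the string operator $O(\alpha,\beta)$,
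in which the quark fields sit at the light-like separated points
$(\alpha\pm\beta)z/2$ and are joined by a Wilson line. Let $\bar P=(P+P')/2$,
$\bar P\cdot z=1$ and $(P-P')\cdot z=2\xi$ with $0\le\xi\le1$. Then
\be
\langle P'|O(\alpha,\beta)|P\rangle=\bar N\hat zN\,e^{-i\alpha\xi}\cF(\beta)+\dots,
\qquad
\cF(\beta)=\int_{-1}^1dx\,F(x,\xi)\,e^{ix\beta}.
\ee
We take three colours and a fixed number of flavours, $3\le n_f\le6$. The
coupling $a=\alpha_S(Q)/4\pi$ obeys $Q\,da/dQ=-2a^2b(a)$, where
$b=b_0+b_1a+\dots$ and $b_0=11-2n_f/3$. The distribution obeys
$Q\,d\cF/dQ=-H\cF$ with $H=aH_1+a^2H_2+\dots$. Both series are cut at an
arbitrary finite order, and the resulting equation is treated exactly:
\be\label{evol}
a\frac{d\cF}{da}=A(a)\cF,\qquad A(a)=\frac{H(a)}{2a\,b(a)}=\sum_{k\ge0}a^kA_k .
\ee
The coupling at the input scale $\mu$ is $a_0$. We consider $Q\ge\mu$ and assume
$b>0$ on $[0,a_0]$.

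With $\bar u=1-u$ and $w=1-u-v$, the kernels have the form \cite{BB,BM}
\be\label{kernel}
H_if(\beta)=\int_0^1\!du\int_0^1\!dv\;\omega_i(u,v)\,e^{i(u-v)\xi\beta}f(w\beta),
\qquad \omega_i(u,v)=\omega_i(v,u).
\ee
In particular, writing $\int_\triangle$ for the integral over $u,v>0$, $u+v<1$,
\begin{gather}
H_1f=4C_F\Big[Kf+\tfrac12f-\int_\triangle e^{i(u-v)\xi\beta}f(w\beta)\Big],\nonumber\\
Kf(\beta)=2\int_0^1du\,\frac{\bar u}{u}\big[f(\beta)-\cos(u\xi\beta)f(\bar u\beta)\big].
\label{K}
\end{gather}
Let $p_n(x)\propto\xi^nC_n^{3/2}(x/\xi)$ be the monic Gegenbauer polynomials.
Sonine's formula gives the Neumann series
\be\label{neumann}
\cF=\sum_{n\ge0}F_n\psi_n,\quad F_n=\int_{-1}^1\!dx\,p_nF,\quad
\psi_n(\beta)=\frac{(i\beta)^n}{n!}\,
\frac{\Gamma(n+\frac52)\,J_{n+3/2}(\xi\beta)}{(\xi\beta/2)^{n+3/2}} .
\ee
Here $|\psi_n|\le|\beta|^n/n!$ for real $\beta$, and the three-term recurrence
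gives $|p_n|\le(5/4)^n$ on $[-1,1]$. On the moments $F_n$ the operator $A$ acts
as a triangular matrix. Its entries $A_{mn}\propto\xi^{m-n}$ vanish unless
$m-n=0,2,4,\dots$, so the two parities decouple. We always understand
(\ref{evol}) as this system for the moments. The matrix $A_0$ is diagonal, with
eigenvalues
\be\label{nu}
\nu_n=\frac{8}{33-2n_f}\Big(h_n+h_{n+2}-\frac32\Big),\qquad h_n=\sum_{i=1}^n\frac1i .
\ee
At LO, therefore, the $n$th term of (\ref{neumann}) is simply multiplied by
$(a/a_0)^{\nu_n}$. This is the solution of Kivel and Mankiewicz \cite{Kiv},
built on the conformal string operators of \cite{BB}.

The LO equation was later solved by harmonic analysis on $SL(2,\mathbb R)$
\cite{MKS} and by Mellin--Barnes integrals \cite{MS}, whose convergence is
discussed in \cite{ZJ}. The NLO mixing of moments was included perturbatively in
\cite{NLO}. Eigenfunctions at fixed coupling are known to all orders in a
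suitable scheme \cite{BMMS}, but they do not diagonalize the equation when the
coupling runs. For local operators the remaining mixing can be removed order by
order \cite{MMP,Boc} if there are no resonances. Scardino \cite{Sca} proved their
absence in Yang--Mills theory and noted that his argument extends to theories
with quarks. We know of no proof that the string operator can be recovered from
these operators, which requires control of infinitely many small denominators.

As for the amplitude, Freund \cite{Fre} proposed to use evolution to extract the
SPD from it. The authors of \cite{shadow} pointed out that a proof was missing,
and constructed ``shadow'' distributions whose amplitude vanishes at one scale
and stays very small at others. Evolution is known to constrain particular
families of such distributions \cite{families}, and uniqueness has been examined
numerically on finite grids \cite{Clo}.

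Here we first extend the solution of \cite{Kiv} to any loop order and prove its
convergence, see (\ref{main}) and (\ref{tail}). Next we derive the expansion
(\ref{asym}) of the amplitude. Finally we prove uniqueness, with no
parametrization of the SPD. Throughout, $C$ denotes constants which may change
from line to line.

\medskip
For the solution we need just one property of the higher-order kernels. Put
$\xi=1$, and let $V_m$ be the space of polynomials of degree at most $m$ and of
the same parity as $m$, with the maximum norm on $[-1,1]$. The kernel
(\ref{kernel}) acts on $V_m$ by $p(x)\to\iint\omega_i\,p(wx+u-v)$. We require
that, for some $q$,
\be\label{logs}
\|H_i\|_{V_m}\le C\ln^q(m+2).
\ee
An integrable weight gives a bounded operator, since $|wx+u-v|\le1$. By Markov's
inequality $\|p'\|\le m^2\|p\|$, a subtraction at $u=0$ produces a factor
$2\min(1,m^2u)$, and likewise in $v$. Hence (\ref{logs}) holds for all weights
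made of integrable functions, delta functions and distributions $[\ln^ku/u]_+$,
$[\ln^kv/v]_+$, and for sums and products of such operators. This is the usual
form of perturbative kernels, and that of the kernels known through three loops
\cite{BM,three}.

We look for a fundamental matrix of (\ref{evol}) in the form
$B(a)\,{\rm diag}(a^{\nu_n})$, where $B=1+\sum_{k\ge1}a^kB_k$ has the same
triangular structure as $A$. Let $D=B^{-1}=1+\sum_{k\ge1}a^kD_k$. The
coefficients must satisfy
\be\label{rec}
(k+\nu_n-\nu_m)(B_k)_{mn}=\sum_{i=1}^k(A_iB_{k-i})_{mn},\qquad
(k+\nu_n-\nu_m)(D_k)_{mn}=-\sum_{i=1}^k(D_{k-i}A_i)_{mn}.
\ee
The factors on the left never vanish. The argument is of the kind used in
\cite{Sca}, but we need it in quantitative form. For $m\ge n+2$,
\[
\nu_m-\nu_n=\frac{8}{33-2n_f}\sum_{i=n+1}^{m+2}\frac{c_i}{i},\qquad c_i\in\{1,2\}.
\]
The sum runs over $l=m-n+2\ge4$ consecutive integers, and some odd prime divides
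exactly one of them. Indeed, if $n\ge l$, then by Sylvester's theorem \cite{NT}
one of them has a prime factor greater than $l$. If $n<l$, Bertrand's postulate
gives a prime $p$ with $n<(m+2)/2<p\le m+2$. So eight times the sum is not an
integer, and neither is $\nu_m-\nu_n$. Since ${\rm lcm}(1,\dots,N)<3^N$
\cite{NT}, we get
\be\label{dioph}
{\rm dist}(\nu_m-\nu_n,\mathbb Z)\ge3^{-m-2}/33 .
\ee

The differences $\nu_m-\nu_n$ are dense, so small denominators do occur, and the
recursion multiplies them. As in Siegel's problem \cite{Sie}, what saves the
series is that they cannot all be small together. Fix $n\le m$ of equal parity,
let $l\le m$ run over this parity, and put
\[
\delta_k=\min\Big\{\tfrac12,\ \min_l\big|k-|\nu_l-\nu_n|\big|\Big\},\qquad k\ge1 .
\]
For each $k$ with $\delta_k<\frac12$ choose a minimizing $l$. These indices
differ from each other and from $n$. Label them $l_1,l_2,\dots$ in order of
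increasing $\delta$, call the corresponding values $\delta_{(i)}$, and put
$l_0=n$. Then $\nu_{l_i}-\nu_{l_{i-1}}$ is within $2\delta_{(i)}$ of an integer,
and (\ref{dioph}) gives
\[
2\delta_{(i)}\ge3^{-l_i-l_{i-1}-2}/33 .
\]
Now $\nu_l=c\ln(l+2)+O(1)$ with $c=16/(33-2n_f)$, so that
$l+2\le C(m+2)e^{-(\nu_m-\nu_l)/c}$. The numbers $\nu_{l_i}-\nu_n$ lie within
$\frac12$ of distinct integers. Summing a geometric series we find
$\sum_i(l_i+2)\le C(m+2)$, and therefore
\be\label{prod}
\prod_{k\ge1}2\delta_k\ge C^{-m-1}.
\ee

We can now bound $B$ and $D$ at $\xi=1$. Rows of these matrices are elements of
$V_m$, and columns cut at the index $m$ are linear functionals on $V_m$. By the
Gegenbauer orthogonality relation and $|C_l^{3/2}|\le(l+1)(l+2)/2$, the projector
on $p_l$ has norm at most $(l+2)^3$. A monic polynomial of degree $l$ has norm at
least $2^{-l}$. Passing between norms and matrix entries thus costs a factor
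$C^{m+1}$ at most. By (\ref{logs}), for some fixed $r>0$,
\[
\|A_k\|\le\Lambda r^{-k},\qquad \|A(a)\|\le\Lambda\ \text{ on }[0,a_0],
\qquad\Lambda=C\ln^q(m+2)\ge1 .
\]
Let $y_k$ be $r^k$ times the norm of the $n$th column of $B_k$, and let
$G_k=\|(k+\nu_n-A_0)^{-1}\|$. Equation (\ref{rec}) gives
$y_k\le\Lambda G_k\sum_{i<k}y_i$, and by induction
\[
y_k\le y_0\prod_{j=1}^k(1+\Lambda G_j).
\]
For $j<4\Lambda$ we expand in the projectors and get $G_j\le(m+2)^4/\delta_j$.
For $j\ge4\Lambda$ we have $G_j\le2/j$, because $\nu_n\le\|A_0\|\le\Lambda$.
Hence
\[
\sum_{k\ge1}2^{-k}y_k\le y_0\,\big[4\Lambda(m+2)^4\big]^{4\Lambda}\,
\prod_{j\ge1}\frac1{2\delta_j}\;\sum_{k\ge1}2^{-k}k^{2\Lambda}\le C^{m+1}.
\]
Here we used (\ref{prod}) and the fact that the two factors containing $\Lambda$
are $e^{o(m)}$. This bounds $B(a)$ for $a\le r/2$. Integrating the differential
equation from $r/2$ to $a_0$ costs another factor $e^{C\Lambda}$. The same
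argument applies to the $m$th row of $D$, with the resolvent
$(k-\nu_m+A_0)^{-1}$ and with $n=m$ in (\ref{prod}). Restoring $\xi$, we have
\be\label{BD}
|B_{mn}(a)|,\ |D_{mn}(a)|\le C^{m+1}\xi^{m-n},\qquad 0\le a\le a_0 .
\ee

In coordinate space this exponential growth is harmless, because the Bessel
functions fall off factorially. Define
\be\label{PsiS}
\Psi_n(\beta;a)=\sum_{m\ge n}\psi_m(\beta)B_{mn}(a),\qquad
S_n=a_0^{-\nu_n}\sum_{l\le n}D_{nl}(a_0)\int_{-1}^1dx\,p_l(x)F(x,\xi;\mu^2).
\ee
The evolved moments are $F_m(a)=\sum_nB_{mn}(a)\,a^{\nu_n}S_n$. By (\ref{BD}),
\[
|\psi_mB_{mn}a^{\nu_n}S_n|\le C^{m+1}\,\|F\|_1\,|\beta|^m/m!\,,
\]
where $\|F\|_1=\int dx\,|F(x,\xi;\mu^2)|$. So the double series obtained from
(\ref{neumann}) converges absolutely and can be rearranged. This proves our first
result. {\em At any loop order, for kernels obeying (\ref{logs}) and any
integrable input, the solution of (\ref{evol}) is
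\be\label{main}
\cF(\beta,\xi;Q^2)=\sum_{n=0}^\infty a^{\nu_n}\,S_n\,\Psi_n(\beta;a),
\ee
and the remainder after $N$ terms is at most
\be\label{tail}
C\,\|F\|_1\,e^{C|\beta|}\,\frac{(C|\beta|)^N}{N!}\,,
\ee
with a constant independent of $N$, $\beta$, $\xi\in[0,1]$ and $Q\ge\mu$.}

The operator meaning of (\ref{main}) is the same as at LO. A factor $\xi$ stands
for the total derivative $i\partial_\alpha$. Thus $\sum_lD_{nl}(a)F_l(a)$ is the
matrix element of the $n$th conformal operator corrected by total derivatives of
lower ones. This operator scales exactly as $a^{\nu_n}$, so $S_n$ does not depend
on $\mu$. The function $\Psi_n$ sums its total derivatives into a string operator
which solves (\ref{evol}) by itself. At LO, $B=1$ and we return to \cite{Kiv}.
The first correction,
\[
\Psi_n=\psi_n+\frac a{2b_0}\sum_{m\ge n}\psi_m\,
\frac{(H_2-b_1H_1/b_0)_{mn}}{1+\nu_n-\nu_m}+O(a^2),
\]
has the denominators familiar from the NLO solution \cite{NLO}.

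\medskip
We turn to the amplitude. From now on $\xi>0$ is fixed, constants may depend on
it, and $F$ is real and of definite parity. With the factorization scale equal
to $Q$, and up to normalization,
\be\label{amp}
M(\xi;Q^2)=\int_{-\infty}^\infty d\beta\,
\big[i\theta(\beta)e^{-i\xi\beta}+aT_1(\beta)+\dots+a^LT_L(\beta)\big]\,
\cF(\beta,\xi;Q^2).
\ee
The first term is the handbag integral $\int dx\,F/(\xi-x-i0)$. Higher-order
coefficient functions have at worst simple poles times logarithms at $x=\pm\xi$.
After a smooth cut-off outside $[-1,1]$, their Fourier transforms $T_k$ grow at
most as powers of $\ln|\beta|$. We use nothing else about them, and $L$ is
arbitrary.

Estimate (\ref{tail}) says nothing about large $\beta$, so we need a second tool.
Put $\bb=1+|\beta|$ and fix $1<s<2$. Let $Y$ be the Banach space of Fourier
transforms $f$ of functions supported in $[-1,1]$, with the norm
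\[
\|f\|=\sup_\beta\,\bb^s|f(\beta)| .
\]
The amplitude is a bounded functional on $Y$, and we assume that the input
belongs to $Y$. For $s$ close to 1 this admits every continuous, piecewise smooth
SPD which vanishes at $x=\pm1$, and also power-like cusps. The functions
$\psi_n=O(\beta^{-2})$ belong to $Y$. An element of $Y$ is fixed by its moments,
so identities in $Y$ can be checked on moments. Bernstein's inequality gives
$|f^{(N)}(\beta)|\le\|f\|$. Also $\|f'\|\le C\|f\|$, since $f'$ is the
convolution of $f$ with a fixed rapidly decreasing function.

The property of the kernel which we now need is
\be\label{cusp}
H_i=\Gamma_iK+R_i,\qquad R_i\ \text{bounded on }Y,
\ee
where $\Gamma_i$ are the coefficients of the cusp anomalous dimension. Then
$A(a)=\kappa(a)K+R(a)$, with $\kappa$ and $R$ holomorphic near $[0,a_0]$. We take
$a_0$ in the range where $\kappa>0$ on $[0,a_0]$.

Let us verify (\ref{cusp}) through two loops. By (\ref{K}) and by equations (49)
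and (54) of \cite{BM}, $R_1$ and $R_2$ are sums of a constant and of terms
\be\label{reg}
\int_0^1du\,\rho(u)\cos(u\xi\beta)f(\bar u\beta),\qquad
\int_\triangle\chi(u,v)\,e^{i(u-v)\xi\beta}f(\pm w\beta).
\ee
The weights given there have only logarithmic singularities, and for every
$\epsilon>0$ they obey
\[
|\rho|\le Cu^{-\epsilon}\bar u^{1-\epsilon},\qquad
|\chi|+uv\,|(\partial_u-\partial_v)\chi|\le C(uvw)^{-\epsilon}.
\]
For the terms which depend on the conformal ratio $uv/\bar u\bar v$, this is
seen by using $\ln(uv/w)$ as the variable. Since
$\bb^s|f(\bar u\beta)|\le\bar u^{-s}\|f\|$ and $s<2$, the first operator in
(\ref{reg}) is bounded. So is the part $w>\frac12$ of the second. For
$w<\frac12$ we integrate over $u-v$ first, estimating the end segments of length
$1/\bb$ directly and the rest by parts. The result is at most
$Cw^{-\epsilon}\bb^{\epsilon-1}$. The remaining integral is
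$\int dw\,w^{-\epsilon}(1+w|\beta|)^{-s}\le C\bb^{\epsilon-1}$. Choosing
$2\epsilon<2-s$ proves (\ref{cusp}).

It was remarked in \cite{Kiv} that a non-zero $\xi$ improves the behaviour at
large $\beta$. We now show that the cosine in (\ref{K}) damps this region at a
rate which grows as $\ln|\beta|$. Let $K_\varrho$ be $K$ with the integral
restricted to $u>\varrho$, where $0<\varrho<\frac12$. It is bounded on $Y$. Put
$u_0=\max\{\varrho,1/(2+|\beta|)\}$ and $\ell(\beta)=\ln(1/u_0)$. For $u<u_0$ the
bracket in (\ref{K}) is at most $Cu|\beta|\bb^{-s}\|f\|$, so this region
contributes at most $C\bb^{-s}\|f\|$. For $u>u_0$ the first term gives
$(2\ell+O(1))f(\beta)$. In the second we use
$|\cos y|\le\frac34+\frac14\cos2y$, which gives
\[
\int_{u_0}^1\frac{du}u\,\bar u^{1-s}|\cos(u\xi\beta)|\le
C+\frac34\,\ell+\frac14\int_{u_0}^1\frac{du}u\cos(2u\xi\beta)\le\frac34\,\ell+C .
\]
Altogether, with $C$ independent of $\varrho$,
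\be\label{damp}
\bb^s\,\big|K_\varrho f(\beta)-2\ell(\beta)f(\beta)\big|\le
\big(\tfrac32\ell(\beta)+C\big)\|f\| .
\ee
The essential point is that $\frac32<2$.

Set $a=a_0e^{-t}$ and solve $df/dt=-A_\varrho f$, with
$A_\varrho=\kappa K_\varrho+R$, for complex $t=|t|e^{i\theta}$. For bounded $|t|$
and small enough $|\theta|$, the number $\zeta=e^{i\theta}\kappa$ satisfies
${\rm Re}\,\zeta\ge\frac45|\zeta|$. For a step of length $\tau$ along the ray,
(\ref{damp}) gives
\be\label{step}
\bb^s\big|(f-\tau e^{i\theta}A_\varrho f)(\beta)\big|\le
\big(|1-2\tau\zeta\ell|+\tfrac32\tau|\zeta|\ell+C\tau\big)\|f\| .
\ee
Since $\ell\le\ln(1/\varrho)$, the right-hand side is at most $(1+C\tau)\|f\|$
for small $\tau$. Hence $\|f(t)\|\le e^{C|t|}\|f(0)\|$, uniformly in $\varrho$.
As $\varrho\to0$ each Taylor coefficient of $f$ converges, because it solves a
finite linear system. By Bernstein's inequality $f$ then converges locally
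uniformly in $\beta$ and $t$. The limit solves (\ref{evol}) and obeys the same
bound. By dominated convergence in (\ref{amp}), {\em the amplitude is an analytic
function of $t$ for $t>0$.}

A second consequence of (\ref{step}) concerns real $t$. {\em For every
$\lambda>0$ there is an $N$ such that solutions with $F_0=\dots=F_{N-1}=0$ obey}
\be\label{decay}
\|f(t)\|\le e^{-\lambda(t-t')}\|f(t')\|,\qquad t\ge t'\ge0 .
\ee
To see this, note that the condition means $f=O(\beta^N)$ and is preserved by
$A_\varrho$. At $\theta=0$ the bracket in (\ref{step}) equals
$1-\tau(\kappa\ell/2-C)$. This is below $1-\tau\lambda$ for $|\beta|>\beta_*$, if
$\beta_*$ is large and $\varrho$ is small. For $|\beta|\le\beta_*$ we have
$|f(\beta)|\le\beta_*^N\|f\|/N!$, so that $\bb^s|f|\le\frac12\|f\|$ when $N$ is
large. A small step cannot raise this above $(1-\tau\lambda)\|f\|$. Integrating
and letting $\varrho\to0$ gives (\ref{decay}). The same proof applies to the LO
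evolution $e^{-tA_0}$.

This allows us to pass from moments to the norm. Let $\Pi$ be the projector on
$\psi_0,\dots,\psi_{N-1}$ defined by (\ref{neumann}). By (\ref{cusp}), $A(a)$
differs from $\kappa(a)\kappa(0)^{-1}A_0$ by a bounded operator. Thus $A(a)f$ is
a holomorphic function of $a$ with values in $Y$ whenever $f$ and $A_0f$ are in
$Y$. In particular $A\Pi$ is bounded. Suppose now that $f(a)\in Y$ satisfies
$a\,df/da=Af+\sigma$. By triangularity, $f_\perp=(1-\Pi)f$ satisfies
\[
a\frac{df_\perp}{da}=Af_\perp+(1-\Pi)(A\Pi f+\sigma).
\]
Choose $N$ so that (\ref{decay}) holds with the rate $\lambda+1$. Variation of
constants then shows that, as $a\to0$,
\be\label{taub}
\|\sigma\|=O(a^\lambda)\ \text{ and each moment of $f$ is }O(a^\lambda)
\quad\Longrightarrow\quad\|f\|=O(a^\lambda).
\ee
No uniformity in the index of the moment is required, since $\Pi$ has finite rank.

Write $\Psi_n=\sum_ka^k\Psi_{nk}$. We claim that $\Psi_{nk}$ and $A_0\Psi_{nk}$
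belong to $Y$. This is clear for $\Psi_{n0}=\psi_n$. If it holds for all orders
below $k$, then by (\ref{rec})
\[
(\nu_n+k-A_0)\Psi_{nk}=\varphi,\qquad \varphi=\sum_{i=1}^kA_i\Psi_{n,k-i}\in Y .
\]
For large $N$, comparison of moments gives
\[
\Psi_{nk}=\Pi\Psi_{nk}-\int_0^\infty dt\,e^{(\nu_n+k)t}\,e^{-tA_0}(1-\Pi)\varphi .
\]
The integral defines an element of $Y$ by (\ref{decay}), and the claim follows.
The difference $\cF-\sum_{\nu_n+k<\lambda}a^{\nu_n+k}S_n\Psi_{nk}$ now satisfies
both assumptions of (\ref{taub}), so its norm is $O(a^\lambda)$. Finally,
$\psi_n$ is the Fourier transform of
\[
\frac{(2n+3)!!}{2\,(n+2)!\,\xi^{n+1}}\,(1-y^2)\,C_n^{3/2}(y)\,\theta(1-|y|),
\qquad y=x/\xi,
\]
and $\int_{-1}^1dy\,(1+y)C_n^{3/2}(y)=2$. Inserting this in (\ref{amp}) we obtain
our second result. {\em If (\ref{cusp}) holds, then for every $\lambda$
\be\label{asym}
M(\xi;Q^2)=\sum_{\nu_n+k<\lambda}c_{nk}(\xi)\,S_n\,a^{\nu_n+k}+O(a^\lambda),
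\qquad c_{n0}=\frac{(2n+3)!!}{(n+2)!\;\xi^{n+1}},
\ee
with coefficients $c_{nk}$ independent of the distribution.} The expansion is
only asymptotic: for $\xi<1$ the sum over conformal moments generally diverges
already at LO \cite{MS}.

By (\ref{dioph}) the exponents $\nu_n+k$ of one parity are all different. The
coefficient of $a^{\nu_n}$ in the amplitude is therefore exactly $c_{n0}S_n$,
with no radiative correction. So the amplitude gives every $S_n$, and the
convergent series (\ref{main}) gives back the SPD. Moreover, if $F\ne0$ then some
$S_n\ne0$, and the leading term of (\ref{asym}) is real and non-zero. Hence
${\rm Re}\,M$ has no zeros at large $Q$. Being analytic, it has finitely many
zeros in any range $Q\ge Q_1>\mu$. Applied to the difference of two
distributions, this is the nonsinglet uniqueness statement.

\medskip
The full Compton amplitude in the vector channel involves three distributions.
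They are the charge-weighted nonsinglet $F^{NS}$ and the quark singlet
$F^\Sigma$, both odd in $x$, and the gluon $F^g$, which is even. The handbag term
contains $F^{NS}+\langle e_q^2\rangle F^\Sigma$, where $\langle e_q^2\rangle$ is
the mean squared quark charge. We use the exponent $s$ for the quarks and an
exponent $s'\in(s,2)$ for the gluon, and take the largest of the three norms. In
(\ref{cusp}), $\Gamma_i$ is now a diagonal matrix. The gluon partner of $\psi_n$,
with $n$ odd, is $\psi_n/\beta$.

Condition (\ref{cusp}) holds for the LO kernels \cite{BB,BGR}. The gluon-gluon
kernel is $12K$ plus a constant and terms of the form (\ref{reg}), with
$\rho\propto\bar u$ and polynomial $\chi$. The mixing kernels are
\[
H_{qg}f\propto\beta\int_\triangle(w+4uv)\,e^{i(u-v)\xi\beta}f(w\beta),\qquad
H_{gq}f\propto\frac1\beta\Big[f(\beta)+2\int_\triangle e^{i(u-v)\xi\beta}f(w\beta)\Big].
\]
In $H_{qg}$ the integral over $u-v$ is $O(w\bb^{-1}+\bb^{-2})$, so the result is
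$O(\bb^{-s'})$. In $H_{gq}$ the bracket is an odd element of $Y$, so the result
is regular at $\beta=0$ and is $O(\bb^{-s-1})$. Both operators are thus bounded.
The proofs of analyticity, (\ref{decay}) and (\ref{taub}) apply component by
component.

We have to exclude cancellations between different LO eigenvectors. For even spin
$j=n+1$ the eigenvalues of $H_1$ are the nonsinglet one, $q_j$, and the two roots
$\gamma_j^\pm$ of $(\gamma-q_j)(\gamma-g_j)=d_j$, where
\begin{gather*}
q_j=\frac83\Big[4h_j-3-\frac2{j(j+1)}\Big],\qquad
d_j=\frac{64n_f}3\,\frac{(j^2+j+2)^2}{(j-1)j^2(j+1)^2(j+2)},\\
g_j=24\Big[h_j-\frac1{j(j-1)}-\frac1{(j+1)(j+2)}\Big]-22+\frac{4n_f}3 .
\end{gather*}
Since $d_j\ne0$, every eigenvector has a non-zero quark component. Let us show
that all the eigenvalues are distinct.

For $j\ge4$ one has $g_j-q_j>14$ and $d_j<42/j$, so that
$q_j-3/j<\gamma_j^-<q_j$ and $g_j<\gamma_j^+<g_j+3/j$. The gaps $q_j-q_{j-2}$ and
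$g_{j+2}-g_j$ exceed $3/j$. Together with $\gamma_2^-=0$ and
$\gamma_2^+=(64+12n_f)/9$, this gives
\[
\gamma_2^-<q_2<\gamma_4^-<q_4<\gamma_6^-<\dots,\qquad
\gamma_2^+<\gamma_4^+<\gamma_6^+<\dots
\]
It remains to compare the two chains. Suppose that $\gamma=\gamma_j^+$, with
$j\ge4$, equals $q_k$ or $\gamma_k^-$. Then
$14<q_k-q_j\le\frac{32}3\ln(k/j)+\frac4{15}$, so $k>3j$. By Bertrand's postulate
there is a prime $p$ with $k/2<p<k-2$, and $p>j+2$. The numbers $q_j,g_j,d_j$
have no $p$ in their denominators, so $\gamma$ is integral with respect to any
extension of the $p$-adic valuation. On the other hand, modulo $p$ we have
$pq_k\equiv32/3$, $p^2d_k\equiv0$ and $pg_k\equiv24$, except that
$pg_k\equiv36$ if $k+2=2p$. Hence both $p(\gamma-q_k)$ and
$p^2[(\gamma-q_k)(\gamma-g_k)-d_k]$ are units, which is a contradiction.

The last eigenvalue, $\gamma_2^+$, lies between $q_2$ and $\gamma_6^->17$, and it
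differs from $q_4=628/45$. The equality $\gamma_2^+=\gamma_4^-$ would require
$37(308-60n_f)=132n_f$, which has no integer solution.

Now take a non-zero input. The point $a=0$ is a regular singular point of each
finite system of moments. Each moment is therefore a convergent sum of terms
$a^{\nu}\ln^ia$, where $\nu$ belongs to the discrete set of numbers
$\gamma/2b_0+k$, with $\gamma$ an eigenvalue and $k=0,1,\dots$. Let $\nu$ be the
smallest exponent which occurs in any moment. The terms with this exponent solve
the LO equation. Since the eigenvalues are distinct, they form a single term
$a^\nu\phi$, where $\phi\ne0$ is an eigenvector of $A_0$ of one spin $n+1$. The
difference $\cF-a^\nu\phi$ has the source $a^\nu(A-A_0)\phi=O(a^{\nu+1})$, and its
moments are $O(a^{\nu+\eta})$ for some fixed $0<\eta<1$. By (\ref{taub}),
\[
M=c_{n0}\big(\phi_n^{NS}+\langle e_q^2\rangle\phi_n^\Sigma\big)\,a^\nu+O(a^{\nu+\eta}).
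\]
The two moments in the bracket are real, and exactly one of them is non-zero. As
before, ${\rm Re}\,M$ has finitely many zeros for $Q\ge Q_1>\mu$.

We have thus proved the third result. {\em Let (\ref{cusp}) hold, and fix
$\xi>0$ and the momentum transfer. Then the values of ${\rm Re}\,M(\xi;Q^2)$ on
any infinite set of scales $Q\ge Q_1>\mu$ determine the input in $Y$ for all
$x\in[-1,1]$. This is true for a nonsinglet distribution of either parity, and
for the triple $(F^{NS},F^\Sigma,F^g)$ in the vector Compton amplitude.}
Polynomiality was not used, and the $D$-term is included. The limit $Q\to\infty$
at fixed $n_f$ is only a device of the proof. The data may lie in an arbitrarily
short interval, provided that no flavour threshold separates it from $\mu$.

Let us state the limits of these results. The solution (\ref{main}) concerns the
nonsinglet sector and needs only (\ref{logs}). The statements about the amplitude
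allow coefficient functions of any order, but need (\ref{cusp}). We have verified
it for LO and NLO nonsinglet evolution and for LO singlet evolution. For the
higher kernels it remains a condition to be checked. Finally, uniqueness does not
imply stability. By (\ref{decay}), an input of unit norm with sufficiently many
vanishing moments has an arbitrarily small amplitude for all $Q\ge Q_1$. Nearly
invisible distributions, like those of \cite{shadow}, must therefore exist, but
none of them is exactly invisible on an interval of scales.

\end{document}
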